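# Collapse and Capacity of Pauli Observable Sets in Multiclass Quantum Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parameterized quantum circuit can separate $K$ classes by assigning one observable to each class. Recent simulations suggest that commuting Pauli strings drive such a model to Neural Collapse and that non-commuting strings cannot. This work studies the optimum of the cross-entropy loss for arbitrary sets of Pauli strings. We first prove that commutation is neither necessary nor sufficient for collapse onto orthogonal states. We then find how many qubits are needed to reach an effective margin $\gamma\in(0,2]$, which measures the highest softmax temperature at which every class can be fitted. For $\gamma\le1$ the answer is asymptotically $\frac12\log_2K$, half of what commuting strings need. Just above $\gamma=1$ it jumps to $\log_2K$, and non-commuting sets lose their asymptotic advantage. For $1<\gamma<2$ it is $\Theta(\log K/(2-\gamma))$, with explicit absolute constants.

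## I. Introduction

Quantum machine learning (QML) uses parameterized quantum circuits (PQCs) as trainable models [1]. In supervised learning, the circuit maps each data point to a quantum state, and expected values of observables are turned into a prediction. The circuit is trained, but the observables are normally fixed beforehand. They therefore impose limits that neither depth nor training can remove.

One observable is enough for two classes. For $K$ classes, one can combine many binary models or use a single circuit with $K$ outputs [2]. The second option requires a set of observables. Pauli strings are a common choice, since they are easy to measure and $n$ qubits offer $4^n-1$ of them.

Several works examine this choice. Du et al. [3] prove that, for a regularized squared loss and at least $K$ dimensions, optimal classifiers map the classes to orthogonal states. This is a quantum version of Neural Collapse [4]. Closest to our work, San Sebastian Sein, Cañizo and Orús [5] compare projectors and Pauli strings numerically, with up to five classes. They observe collapse for commuting strings and argue that it requires commutation. Mondal et al. [6] prove a lower bound on the cross entropy that depends on neither the strings nor the number of qubits. In optimization, Pauli expected values are used to store many variables in few qubits [7], and [8] describes the attainable values for commuting and for pairwise anticommuting families. Classical collapse with many classes is studied in [9], where the classifier weights are free.

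Two questions remain. The first is whether commutation really decides collapse. The second is how well $K$ classes can be separated by Pauli strings when $K$ is much larger than $n$. We address both analytically. Our contributions are the following:

- We give non-commuting sets whose unique optimum is an orthogonal collapse, and commuting sets for which no optimum is (Theorem 1). This disproves the criterion proposed in [5].
- As our main result, we determine the class capacity of Pauli sets, exactly up to margin $1$ and within a constant factor above it (Theorem 2).
- We show that the capacity falls from $2$ to $1$ at margin $1$, and we find its behavior just after the jump up to a logarithmic factor.

Section II collects the background. Section III defines the model, states the two theorems and proves them. Section IV discusses their scope.

## II. Preliminaries

Throughout, $\log$ has base $2$ and $K\ge3$.

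### A. Classification with parameterized quantum circuits

A PQC maps a data point to an $n$-qubit *feature state* $\psi$. Given observables $P_1,\dots,P_K$, the logits are $z_j=\langle\psi|P_j|\psi\rangle$. At temperature $T>0$, class $j$ receives probability $p_j\propto e^{z_j/T}$. A point of class $k$ has cross-entropy loss

$$\ell_k(\psi)=\ln\Big(1+\sum_{j\ne k}e^{-\Delta_{kj}/T}\Big),\qquad \Delta_{kj}=z_k-z_j. \tag{1}$$

We call the $\Delta_{kj}$ *gaps*. For Pauli strings they are at most $2$, which gives the bound of [6]:

$$\ell_k\ge\ln\big(1+(K-1)e^{-2/T}\big). \tag{2}$$

### B. Pauli strings

A *Pauli set* $S$ consists of $K$ distinct non-identity elements of $\{\mathbb 1,X,Y,Z\}^{\otimes n}$. For $v\in\mathbb F_2^n$, the string $Z^v$ acts as $Z^v|b\rangle=(-1)^{v\cdot b}|b\rangle$.

Commuting strings can be brought simultaneously to the form $\pm Z^v$ by a Clifford unitary. A *relation* among them is a nonempty product equal to $\pm\mathbb 1$. If $\nu$ commuting strings have no relation, they are *independent*, and each pattern of eigenvalues has a joint eigenspace of dimension $2^{n-\nu}$ [10].

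Pairwise anticommuting strings $Q_g$ satisfy $(\sum_gc_gQ_g)^2=\|c\|^2\mathbb 1$ for real $c$. Hence, in every state,

$$\sum_g\langle Q_g\rangle^2\le1. \tag{3}$$

We also use a coloring bound of King, Gosset, Kothari and Babbush.

**Lemma 1** ([11]). *A set of $n$-qubit Pauli strings in which at most $m$ strings anticommute pairwise can be partitioned into at most $(2n+1)^{m-1}$ commuting sets.*

### C. Neural Collapse

Neural Collapse means that all points of a class share one feature vector and that the class vectors are maximally separated [4]. The quantum form considered in [3], [5] is one state per class, with different classes orthogonal. We call this *orthogonal collapse*. In the indicators of [5], the fidelity within classes (*Intra*) is $1$ and the fidelity between classes (*Inter*) is $0$.

### D. Entropy inequalities

We write $H$ for Shannon entropy, $I$ for mutual information and $h$ for the binary entropy function. Two standard facts are needed [12]. If $U_1,\dots,U_q$ are independent, then

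$$\sum_iI(U_i;W)\le I(U_1,\dots,U_q;W). \tag{4}$$

If $W'$ has the law of $W$ and is independent of $V$, then every real function $f$ satisfies the Donsker–Varadhan inequality

$$\mathbb E f(V,W)\le I(V;W)+\log\mathbb E\,2^{f(V,W')}. \tag{5}$$

## III. Results

### A. Model description

As in [3], [13], we treat the feature states as free variables, which models a circuit expressive enough to fit the training set. A global minimizer then assigns to each point of class $k$ an *optimal state*, that is, a minimizer of $\ell_k$. Class sizes play no role. Upper bounds proved in this model hold for every circuit.

To compare observable sets, we ask for the highest temperature at which every class can receive probability at least $1/2$. Writing $T=\gamma/\ln(K-1)$ in (1) gives the following definition.

**Definition 1.** The *effective margin* $\Gamma(S)$ is the largest $\gamma>0$ such that each class $k$ has a state $\psi_k$ whose gaps satisfy

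$$\sum_{j\ne k}(K-1)^{-\Delta_{kj}/\gamma}\le1. \tag{6}$$

If there is no such $\gamma$, we set $\Gamma(S)=0$.

Condition (6) forces positive gaps, so it also holds for every smaller $\gamma$. If all gaps can be made at least $g$, then $\Gamma\ge g$. Always $\Gamma\le2$, with equality exactly when every class attains (2). The projectors $|k\rangle\langle k|$ used in [5] have effective margin $1$ and allow $2^n$ classes.

The margin also controls *Inter*. By Jensen's inequality, (6) implies that the mean gap is at least $\gamma$. Since $\Delta_{kj}+\Delta_{jk}\le4\sqrt{1-|\langle\psi_k|\psi_j\rangle|^2}$, the mean fidelity between the states $\psi_k$ is at most $1-\gamma^2/4$.

**Definition 2.** A rate $R$ is *achievable at margin $\gamma$* if there is a sequence of Pauli sets with $n\to\infty$, $\liminf(\log K)/n\ge R$ and $\liminf\Gamma\ge\gamma$. The *class capacity* $C(\gamma)$ is the supremum of the achievable rates. Restricting to commuting sets defines $C_{\rm com}(\gamma)$.

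### B. Neural Collapse and commutation

**Theorem 1.** *The following hold at every temperature.*

*(a) Let $Q_1,\dots,Q_m$, with $m\ge2$, be pairwise anticommuting strings on $n_0$ qubits. Choose sizes $K_g\ge3$, where $K_1=1$ is also allowed. For each $g$ add $K_g-1$ new qubits, and let*

$$S=\bigcup_g\{Q_g,\ Q_gZ_{g,1},\ \dots,\ Q_gZ_{g,K_g-1}\}.$$

*Then optimal states of different classes are orthogonal. If $n_0=1$, each class has a unique optimal state, so every global minimizer is an orthogonal collapse.*

*(b) For even $K\ge4$, take the commuting set $\{Z_1,\dots,Z_{K-1},\,Z_1\cdots Z_{K-1}\}$ on $K-1$ qubits. No class has a unique optimal state, and any two optimal states of different classes have fidelity $1/(K-1)^2$.*

*(c) A Pauli set has $\Gamma=2$ if and only if its strings commute and either are independent or have the single relation $P_1\cdots P_K=(-1)^{K-1}\mathbb 1$. In particular, $\Gamma=2$ requires $K\le n+1$.*

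*Proof.* (a) We first minimize $\ell_k$ over density matrices, where it is convex. Its gradient at a minimizer $\rho$ is $-G/T$, with

$$G=P_k-\sum_jp_jP_j=\sum_j\alpha_jP_j,\qquad \alpha_k>0,\quad\alpha_j<0\ \ (j\ne k).$$

Thus $\rho$ is supported on the top eigenspace $E$ of $G$.

Index the strings by $(g,i)$, with $i=0$ for $Q_g$. On the sector where each $Z_{g,i}$ has value $\sigma_{g,i}$,

$$G=\sum_gc_gQ_g,\qquad c_g=\alpha_{g,0}+\sum_{i\ge1}\alpha_{g,i}\sigma_{g,i}.$$

The eigenvalues there are $\pm\|c\|$, with equal multiplicities. The norm is largest in exactly one sector, $\sigma_{g,i}=\operatorname{sign}(\alpha_{g,0}\alpha_{g,i})$, which depends only on $k$. Outside the group of $k$, all its signs are $+1$. Inside that group, all are $-1$ if $k=(g,0)$, and only $\sigma_{g,i}$ is $-1$ if $k=(g,i)$ with $i\ge1$. By the condition on the sizes, different classes have different, hence orthogonal, sectors.

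In this sector $Q_gG+GQ_g=2c_g$, so $\langle Q_g\rangle=c_g/\|c\|$ for every unit vector of $E$. All these vectors have the same logits as $\rho$. The minimum over pure states therefore equals the minimum over density matrices, and every optimal pure state lies in the sector of its class.

If $n_0=1$, then $\dim E=1$, so every minimizer is pure. The minimizers form a convex set, so there is only one.

(b) The basis states correspond one-to-one to the even subsets $A\subseteq\{1,\dots,K\}$ of strings with eigenvalue $+1$. On $|A\rangle$, the mean gap of class $k$ is $2(K-|A|)/(K-1)$ if $k\in A$, and at most $0$ otherwise. It is largest exactly for the pairs $A=\{k,j\}$.

By strict convexity of the exponential in (1), a state that maximizes the mean gap and has equal gaps is better than every state that fails either condition. The states with both properties are

$$\psi_k=\frac1{\sqrt{K-1}}\sum_{j\ne k}e^{i\theta_{kj}}|\{k,j\}\rangle,$$

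with arbitrary phases. Two classes share exactly one basis state, which gives the stated fidelity.

(c) We have $\Gamma=2$ exactly when, for each $k$, some state has $P_k=+1$ and $P_j=-1$ for all $j\ne k$. Strings with a common eigenvector commute. A relation over a subset $A$ takes the value $(-1)^{|A|-1}$ on the state of a class in $A$, and $(-1)^{|A|}$ on that of a class outside $A$. Hence $A$ contains all classes and has the stated sign. Conversely, under either condition the required patterns occur, by Section II-B. ∎

The smallest instance of (a) is $\{X_1,Z_1,Z_1Z_2,Z_1Z_3\}$. Taking $X,Y,Z$ for the $Q_g$, with equal sizes, gives orthogonal collapse although more than two thirds of the pairs anticommute.

Part (c) is elementary and close to the analysis of relations in [8]. Its optimal states fill an eigenspace of dimension $2^{n-K}$ or $2^{n-K+1}$. The loss thus stops enforcing *Intra* $=1$ once there are spare qubits, which is consistent with the decrease reported in [5].

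### C. Class capacity

By Theorem 1(c), the best possible loss costs about one qubit per class. The main result gives the cost of every smaller margin.

**Theorem 2.**

*(a) For $0<\gamma\le1$, $C(\gamma)=2$ and $C_{\rm com}(\gamma)=1$.*

*(b) For $1<\gamma\le2$, $C(\gamma)=C_{\rm com}(\gamma)$. Moreover,*

$$\frac{2-\gamma}{3}\le C(\gamma)\le4(2-\gamma), \tag{7}$$

$$\frac{\gamma-1}{3\log\frac8{\gamma-1}}\le1-C(\gamma)\le5(\gamma-1). \tag{8}$$

*In particular, $C(\gamma)\to1$ as $\gamma\downarrow1$.*

**Table 1.** Asymptotic number of qubits needed for $K$ classes. The notation $\tilde\Theta$ hides a factor $\log(1/\varepsilon)$.

| Effective margin | Commuting sets | Arbitrary sets |
|---|---|---|
| $\gamma\le1$ | $\log K$ | $\frac12\log K$ |
| $\gamma=1+\varepsilon$, $\varepsilon$ small | $(1+\tilde\Theta(\varepsilon))\log K$ | same |
| $1<\gamma<2$ | $\Theta(\log K/(2-\gamma))$ | same |
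| exactly $2$ | at least $K-1$ | same |

The next three subsections prove the theorem. For $\gamma>1$ we write

$$\gamma=1+\varepsilon=2(1-\delta),\qquad\text{so that}\quad\varepsilon=1-2\delta.$$

### D. Observable sets with many classes

*Proof of Theorem 2(a).* There are $4^n-1$ non-identity strings, and a commuting set has at most $2^n-1$. This gives both upper bounds.

For the commuting set $\{Z^v:v\ne0\}$, assign to class $v$ the uniform superposition over $\{b:v\cdot b=0\}$. Its own logit is $1$ and all others are $0$, so $\Gamma\ge1$.

Now take all $4^n-1$ strings. A Clifford unitary maps $P_k$ to $Z_1$ and permutes the strings up to sign, so it suffices to treat $P_k=Z_1$. Let $d=2^{n-1}$, identify $\mathbb F_2^{n-1}$ with the field $\mathbb F_d$, and use the state $|0\rangle\otimes\varphi$, where

$$\varphi=d^{-1/2}\sum_{x\in\mathbb F_d}(-1)^{\operatorname{Tr}x^7}|x\rangle$$

and $\operatorname{Tr}$ is the field trace. Then $z_k=1$. Every other logit is $0$ or has modulus

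$$\frac1d\Big|\sum_x(-1)^{\operatorname{Tr}\left((x+a)^7+x^7+bx\right)}\Big|$$

for some $(a,b)\ne(0,0)$. For $a=0$ this vanishes. For $a\neq0$ the polynomial begins with $ax^6+a^2x^5$. Since $\operatorname{Tr}(ax^6)=\operatorname{Tr}(\sqrt a\,x^3)$, it can be replaced by one of degree $5$.

Weil's bound [14, Theorem 5.38] states that such a sum, for a polynomial of odd degree $e$, has modulus at most $(e-1)\sqrt d$. Hence $\Gamma\ge1-4/\sqrt d\to1$. ∎

For larger margins, we label classes by sparse binary words and recognize a word by testing a random position of its support, as in one-probe membership schemes [15]. To save qubits, we place all words in one coset of a random linear code, a device familiar from coding theory (see, e.g., [16]).

**Proposition 1.** *Let $1<\gamma<2$ and $t>0$, and put $p=\frac{2^{t\delta}-1}{2^t-1}$ and $\kappa=t(1-\delta)$. Then*

$$C_{\rm com}(\gamma)\ge\frac{p\kappa}{p\kappa+1-h(p)}\ge p\kappa. \tag{9}$$

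*Proof.* We have $0<p<\delta<1/2$ and $p+(1-p)2^{-t}=2^{-\kappa}$. In particular $\kappa<\log(1/p)$, so $p\kappa<h(p)$. This gives the second inequality.

*Choice of words.* Let $M$ be large, and let $\Omega\subset\mathbb F_2^M$ be the words of weight $w=\lfloor pM\rfloor$, identified with their supports. Fix $v\in\Omega$ and draw $v'\in\Omega$ uniformly. Then $|v\setminus v'|$ is a sum of $w$ draws without replacement. The expectation of a convex function of such a sum is at most its value for draws with replacement [17, Theorem 4]. Therefore

$$\mathbb E\,2^{-t|v\setminus v'|}\le\big(p+(1-p)2^{-t}\big)^w=2^{-\kappa w}.$$

Set $s=\lceil\log|\Omega|-\kappa w\rceil+1=(h(p)-p\kappa)M+o(M)$. Draw a uniformly random surjective linear map $\Phi:\mathbb F_2^M\to\mathbb F_2^s$. Two distinct words have the same image with probability at most $2^{-s}$, so

$$\xi_v=\sum_{v'\in\Omega\setminus\{v\}:\ \Phi v'=\Phi v}2^{-t|v\setminus v'|}$$

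has expectation at most $1/2$. By Markov's inequality, some $\Phi$ gives $\xi_v\le1$ for at least half of $\Omega$. One fiber $F$ of this $\Phi$ contains $K\ge|\Omega|/2^{s+1}\ge2^{\kappa w-3}$ such words. These words are the classes.

*Choice of strings and states.* Put $n=M-s+1$, and fix an affine bijection $\iota:F\to\{1\}\times\mathbb F_2^{n-1}$. Class $v$ receives the string $Z^{\iota(v)}$.

For each position $i$, the function $v\mapsto1+v_i$ is affine on $F$, so it equals $b_i\cdot\iota(v)$ for some $b_i\in\mathbb F_2^n$. Thus $Z^{\iota(v)}$ has eigenvalue $+1$ on $|b_i\rangle$ exactly when $i\in v$. Let $\psi_v$ be a pure state whose measurement distribution is the law of $b_i$ for $i$ uniform in $v$. Its gaps are $\Delta_{vv'}=2|v\setminus v'|/w$.

At $T=2/(tw\ln2)$, the sum in (1) is at most $\xi_v\le1$. Hence

$$\Gamma\ge\frac{2\log(K-1)}{tw}\ge\frac{2\kappa}t-o(1)=\gamma-o(1).$$

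Finally, $(\log K)/n\ge(\kappa w-3)/(M-s+1)$, which tends to the fraction in (9). ∎

*Lower bounds on $C$ in (7) and (8).* Both are trivial at $\gamma=2$, so let $\gamma<2$.

First take $t=2$. The function $-\log(1-\delta)$ is convex and agrees with $2\delta$ at $0$ and $1/2$, so $4^\delta\ge1/(1-\delta)$. Then

$$C_{\rm com}\ge p\kappa=\tfrac23(4^\delta-1)(1-\delta)\ge\tfrac23\delta=\tfrac13(2-\gamma).$$

The bound $1-C\le5\varepsilon$ needs proof only for $\varepsilon\le1/5$. Take $t=4\varepsilon/\ln2$. Hoeffding's lemma [17] gives

$$4\varepsilon\delta=\ln(1-p+pe^{4\varepsilon})\le4\varepsilon p+2\varepsilon^2,$$

so $p\ge\frac12-\varepsilon$. Also $\kappa\ge2\varepsilon/\ln2$. The standard inequality $h(p)\ge4p(1-p)$ gives $1-h(p)\le4\varepsilon^2$. By (9),

$$1-C_{\rm com}\le\frac{1-h(p)}{p\kappa}\le\frac{4\varepsilon\ln2}{1-2\varepsilon}\le5\varepsilon.\qquad∎$$

### E. Reduction to commuting sets

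A margin above $1$ does not force commutation. In Theorem 1(a) with $m=2$, choosing $\langle Q_1\rangle$ and $\langle Q_2\rangle$ equal to $\pm1/\sqrt2$ in the sector of each class makes every gap $\sqrt2$. Such a margin does, however, force a large commuting subset. We combine (3) with Lemma 1, as [11] does for shadow tomography.

*Proof that $C=C_{\rm com}$ for $\gamma>1$.* Take a sequence achieving a rate $R>0$ at margin $\gamma$, with states satisfying (6) at $\Gamma(S)$. Fix $\eta>0$ with $1+2\eta<\gamma$. Eventually $\Gamma(S)\ge1+2\eta$.

By (6), at most $(K-1)^{(1+\eta)/(1+2\eta)}=o(K)$ indices $j\neq1$ have $\Delta_{1j}<1+\eta$. The other indices $j\ne1$ have $z_j\le-\eta$ in the state $\psi_1$. By (3), at most $\eta^{-2}$ of their strings anticommute pairwise. Lemma 1 then gives a commuting subset $S'$ of size $K'$ with

$$\log K'\ge\log K-O(\log n).$$

Deleting classes only removes terms from (1), so

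$$\Gamma(S')\ge\Gamma(S)\frac{\ln(K'-1)}{\ln(K-1)}=\Gamma(S)-o(1).$$

The sets $S'$ therefore achieve the same rate at the same margin. ∎

### F. Limits on the number of classes

**Proposition 2.** *Let $S$ be a commuting set with $\Gamma(S)\ge\gamma>1$, and put $\Lambda=(\log K)/(1-\delta)$. For all integers $q,r\ge1$,*

$$\big(1-(2q-1)\delta\big)\Lambda\le\frac{n+1}q+2q-1, \tag{10}$$

$$\big(\varepsilon-2^{1-r}\big)\Lambda\le(r-1)(n+1-\log K)+2. \tag{11}$$

Inequality (10) comes from recognizing a class inside a sum of $q$ classes, in the spirit of superimposed codes [18]. Inequality (11) needs a random affine cube whose other vertices reveal little about its base point. We build it by conditioning on the sum of two independent copies, an operation central to [19].

**Lemma 2.** *Let $U$ be a random variable on $\mathbb F_2^N$, and put $D(U)=N-H(U)$. For every $r\ge1$ there is a random affine map $A:\mathbb F_2^r\to\mathbb F_2^N$ such that each $A(\omega)$ has the law of $U$ and*

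$$\sum_{\omega\ne0}I\big(A(0);A(\omega)\big)\le(r-1)2^{r-1}D(U).$$

*Proof.* For $r=1$, take two independent copies of $U$. Assume the claim for $r$ and all distributions. Let $U'$ be an independent copy of $U$, and let $W=U+U'$. Then $I(U;W)=H(W)-H(U)\le D(U)$. Consequently,

$$\mathbb E_y\,D(U\mid W=y)=D(U)+I(U;W)\le2D(U).$$

Draw $W$. Given $W=y$, draw an affine map $B$ on $\mathbb F_2^r$ by applying the claim to the law of $U$ given $W=y$. Define $A(\omega,\tau)=B(\omega)+\tau W$ for $\tau\in\mathbb F_2$.

For each $\omega$, the pair $(B(\omega),W)$ has the law of $(U,U+U')$. Hence $A(\omega,0)$ and $A(\omega,1)$ are independent copies of $U$. With $V=A(0,0)$, this gives $I(V;A(0,1))=0$. For $\omega\ne0$, (4) and the chain rule give

$$I(V;A(\omega,0))+I(V;A(\omega,1))\le I(V;W)+I(V;B(\omega)\mid W).$$

Summing over $\omega\ne0$ bounds the total by

$$2^rD(U)+(r-1)2^{r-1}\cdot2D(U)=r\,2^rD(U).\qquad∎$$

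*Proof of Proposition 2.* After a Clifford unitary, $P_j=\pm Z^{v_j}$. Identify class $j$ with $u_j=(v_j,e_j)\in\mathbb F_2^{n+1}$, where $e_j=1$ for the sign $+$ and $e_j=0$ otherwise. These vectors are distinct. Writing $x=(b,1)$, the string $P_j$ has eigenvalue $+1$ on $|b\rangle$ exactly when $x\cdot u_j=1$.

Take states satisfying (6). For a class $u$, measure its state in the computational basis and condition on $x\cdot u=1$. This event has positive probability because the gaps are positive. Under the conditional law, define

$$a_u(y)=\Pr[x\cdot y=1],\qquad y\in\mathbb F_2^{n+1}.$$

Then

$$a_u(u+y)=1-a_u(y),\qquad a_u(y+y')\le a_u(y)+a_u(y'). \tag{12}$$

The gap to another class $u'$ is at most twice the unconditioned probability that $x\cdot u=1$ and $x\cdot u'=0$. It is therefore at most $2(1-a_u(u'))$. By (6), with the term $u'=u$ added,

$$\sum_{u'}2^{-\Lambda(1-a_u(u'))}\le2.$$

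Let $U$ be a uniformly random class. Since $\log K=(1-\delta)\Lambda$, the last inequality and Jensen's inequality give, for every class $u$,

$$\Lambda\,\mathbb E\,a_u(U)\le\log\mathbb E\,2^{\Lambda a_u(U)}\le1+\delta\Lambda. \tag{13}$$

*Inequality (10).* Let $U_1,\dots,U_q$ be independent uniform classes with sum $W$. By (4) and symmetry, $I(U_1;W)\le(n+1)/q$. By (12) and (13),

$$\Lambda\,\mathbb E\,a_{U_1}(W)\ge\Lambda-\sum_{i\ge2}\Lambda\,\mathbb E\,a_{U_1}(U_i)\ge\Lambda-(q-1)(1+\delta\Lambda).$$

For each fixed class $u$, the same two facts give $\log\mathbb E\,2^{\Lambda a_u(W)}\le q(1+\delta\Lambda)$. Applying (5) to $f(u,y)=\Lambda a_u(y)$ yields

$$\Lambda-(q-1)(1+\delta\Lambda)\le\frac{n+1}q+q(1+\delta\Lambda),$$

which is (10).

*Inequality (11).* Apply Lemma 2 to $U$, for which $D=n+1-\log K$, and let $V=A(0)$. If $x\cdot V=1$, the affine function $\omega\mapsto x\cdot A(\omega)$ is nonzero, so it equals $1$ on at least half of $\mathbb F_2^r$. Averaging over $x$ shows that every realization of $A$ satisfies

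$$\sum_{\omega\ne0}a_V(A(\omega))\ge2^{r-1}-1.$$

On the other hand, (5) and (13) give $\Lambda\,\mathbb E\,a_V(A(\omega))\le I(V;A(\omega))+1+\delta\Lambda$. Summing over $\omega\ne0$,

$$(2^{r-1}-1)\Lambda\le(r-1)2^{r-1}D+2^r(1+\delta\Lambda).$$

Dividing by $2^{r-1}$ and using $\varepsilon=1-2\delta$ gives (11). ∎

*End of the proof of Theorem 2.* By Section III-E, only commuting sets need to be considered. The claimed bounds are continuous in $\gamma$. It therefore suffices to treat a sequence with rate $R$ and $\Gamma\ge\gamma$, where $1<\gamma<2$.

In (10), let $q\ge1$ be an integer nearest to $q_*=(1+\delta)/(4\delta)$. Then

$$q\big(1-(2q-1)\delta\big)=\frac{(1+\delta)^2}{8\delta}-2\delta(q-q_*)^2\ge\frac{(1-\delta)(1+3\delta)}{8\delta}.$$

Letting $n\to\infty$ gives $R\le8\delta/(1+3\delta)\le4(2-\gamma)$, which completes (7).

In (11), let $r=\lceil\log(4/\varepsilon)\rceil\le\log(8/\varepsilon)$. Since $\Lambda\ge\log K$, we obtain $\varepsilon R/2\le r(1-R)$. Hence

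$$1-R\ge\frac{\varepsilon}{2r+\varepsilon}\ge\frac{\varepsilon}{3\log(8/\varepsilon)},$$

which completes (8). ∎

## IV. Conclusion

We have studied the best cross-entropy performance that a set of Pauli strings allows. Commutation does not decide Neural Collapse: non-commuting sets can force orthogonal collapse, and a single relation among commuting strings can prevent it.

Commutation does decide the number of classes at margins up to $1$, where non-commuting sets halve the number of qubits. Above that margin, commuting sets achieve the same rates as arbitrary ones. The best possible loss needs at least $K-1$ qubits, whereas any fixed margin $1<\gamma<2$ needs $\Theta(\log K/(2-\gamma))$.

The upper bounds on the capacity never use purity, so they also hold for noisy circuits. The constructions assume free feature states. They do not address circuit depth, measurement cost or Barren Plateaus, and their strings may act on many qubits. The exact value of $C(\gamma)$ for $1<\gamma<2$ remains open: the two sides of (7) differ by a factor of $12$, and those of (8) by a logarithmic factor. The capacity under a locality constraint is a natural next question.
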